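# Induced minors and distant paths: a coarse Menger theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of graphs has the *weak coarse Menger property* if any two vertex sets in one of its graphs are either joined by many paths that are far apart, or separated by boundedly many balls of bounded radius. We prove this property for graphs with no $K_{t,t}$ induced minor, and more generally for graphs that exclude an arbitrary induced minor and contain no large constellation.

## 1. Introduction

Throughout, graphs are finite and simple, $\mathbb N=\{1,2,\dots\}$, and $[n]=\{1,\dots,n\}$. Let $G$ be a graph. For $X\subseteq V(G)$, we write $N^r[X]$ for the set of vertices at distance at most $r$ from $X$. A *ball of radius $r$* is a set $N^r[z]$ with $z\in V(G)$. Two vertex sets are *$d$-apart* if their distance is more than $d$. An *$A$–$B$ path* is a path with first vertex in $A$ and last vertex in $B$.

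A class $\mathcal C$ has the *weak coarse Menger property* if for all $d,k\in\mathbb N$ there are $m,r\in\mathbb N$ such that, for every $G\in\mathcal C$ and all $A,B\subseteq V(G)$, either:

- there are $k$ pairwise $d$-apart $A$–$B$ paths; or
- there is a set $X$ of at most $m$ vertices such that $N^r[X]$ meets every $A$–$B$ path.

Georgakopoulos and Papasoglu [11] and Albrechtsen, Huynh, Jacobs, Knappe and Wollan [3] conjectured that all graphs have this property, with $m=k-1$. The conjecture fails even for bounded treewidth [16]. With $m$ unrestricted, the following is known.

**Theorem 1.1** (Nguyen, Scott, Seymour [17]). *The class of all graphs does not have the weak coarse Menger property.*

**Theorem 1.2** (Liu [15]). *For every graph $H$, the graphs with no $H$ minor have the weak coarse Menger property.*

An *induced minor* of $G$ is obtained from $G$ by deleting vertices and contracting edges. Davies [6] conjectured that graphs excluding an induced minor are quasi-isometric to graphs excluding a minor. This would extend Theorem 1.2 to induced minors. We prove that extension for complete bipartite graphs:

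**Theorem 1.3.** *For every $t\in\mathbb N$, the graphs with no $K_{t,t}$ induced minor have the weak coarse Menger property.*

This contains Theorem 1.2 as stated, although Liu obtains better control of the constants. Our proof does not use the graph minor structure theorem.

Other earlier work includes the case $d=1$ for graphs excluding a topological minor [10, 12] and for graphs excluding an induced star and an apex-forest induced minor [14]. Albrechtsen [2] proved a coarse Menger theorem for hyperbolic graphs and finitely presented groups.

Theorem 1.3 is a special case of Theorem 2.1, which allows any excluded induced minor under one additional hypothesis. We remove that hypothesis only for $d=1$, and we do not prove Davies's conjecture.

## 2. From complete bipartite graphs to constellations

### 2.1 Definitions

We identify paths with their vertex sets when convenient. Paths have a direction, and are induced only when we say so. For a family $\mathcal P$ of paths, $V(\mathcal P)$ is the union of their vertex sets. A family is *$d$-scattered* if its members are pairwise $d$-apart. Two sets are *anticomplete* if they are $1$-apart, and $N[X]$ means $N^1[X]$.

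Following Chudnovsky, Hajebi and Spirkl [5], an *$(s,l)$-constellation* in $G$ consists of a stable set $S$ of size $s$ and $l$ pairwise anticomplete induced paths in $G\setminus S$, such that every vertex of $S$ has a neighbor in every one of the paths.

Let $\mathcal P$ be a family of pairwise anticomplete paths. A *connector* for distinct $P,P'\in\mathcal P$ is a connected set, disjoint from $V(\mathcal P)$, that has neighbors in $P$ and in $P'$ and in no other member of $\mathcal P$. Every graph on at most $h$ vertices is an induced minor of the $1$-subdivision of $K_h$, and so:

$(\ast)$ *If $|\mathcal P|\ge |V(H)|$ and the pairs in $\mathcal P$ have pairwise anticomplete connectors, then $H$ is an induced minor of $G$.*

### 2.2 The main result

**Theorem 2.1.** *For every graph $H$ and every $s\in\mathbb N$, the graphs with no $H$ induced minor and no $(s,s)$-constellation have the weak coarse Menger property.*

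Contracting the paths of a $(t,t)$-constellation gives $K_{t,t}$, so Theorem 1.3 follows. Theorem 2.1 also applies to:

- graphs excluding an induced minor and an induced star, because an $(s,s)$-constellation contains an induced $K_{1,s}$;
- graphs excluding an induced minor and a topological minor, because a $(q^2,q^2)$-constellation contains a subdivision of $K_q$; and
- even-hole-free graphs, which contain no $(2,3)$-constellation and exclude a large wall as an induced minor (see [1]).

The number of balls cannot be lowered to $k-1$, by [16]. Nor can the excluded induced minor be omitted. Indeed, subdividing every edge once preserves the examples in Theorem 1.1, and it destroys all $(3,3)$-constellations, since each of those has two adjacent vertices of degree at least three.

## 3. Skeins and overview of the proof of Theorem 2.1

Let $c,D,n\in\mathbb N$. A *$(c,D,n)$-skein* in $G$ is a pair $(\mathcal P,Z)$ where:

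- $\mathcal P$ is a family of $n$ paths;
- $Z$ is a set of fewer than $c$ vertices; and
- the sets $P\setminus N^{7D}[Z]$, for $P\in\mathcal P$, are pairwise $D$-apart.

Thus the paths of a skein approach one another only near a few vertices. The proof has three parts. First we find anticomplete paths.

**Theorem 3.1.** *For every graph $H$ and every $k\in\mathbb N$, there are constants $f_{3.1}=f_{3.1}(H,k)$ and $g_{3.1}=g_{3.1}(H,k)$ such that, for every graph $G$ with no $H$ induced minor and all $A,B\subseteq V(G)$, one of the following holds.*

*(a) There are $k$ pairwise anticomplete $A$–$B$ paths.*

*(b) Some union of at most $f_{3.1}$ balls of radius $g_{3.1}$ meets every $A$–$B$ path.*

Next we extract a skein. It is essential that $g_{3.2}$ is independent of $D$.

**Theorem 3.2.** *For every graph $H$ and all $s,D,n\in\mathbb N$, there are constants $f_{3.2}=f_{3.2}(H,s,D,n)$ and $g_{3.2}=g_{3.2}(H,s)$ as follows. Let $G$ have no $H$ induced minor and no $(s,s)$-constellation, and let $\mathcal P$ be a family of at least $f_{3.2}$ pairwise anticomplete induced paths in $G$. Then there is a $(g_{3.2},D,n)$-skein $(\mathcal P',Z)$ with $\mathcal P'\subseteq\mathcal P$ and $Z\subseteq V(\mathcal P)$.*

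Finally we untangle $k$ skeins, which may cross each other arbitrarily. This part holds in all graphs.

**Theorem 3.3.** *For all $c,d,k\in\mathbb N$, there are $n,r,D_1,\dots,D_k\in\mathbb N$ as follows. Let $G$ be a graph and $A,B\subseteq V(G)$. For each $i\in[k]$, let $(\mathcal P_i,Z_i)$ be a $(c,D_i,n)$-skein of $A$–$B$ paths. Suppose that $Z_i$ is $r$-apart from $Z_j\cup V(\mathcal P_j)$ whenever $i<j$. Then there are $k$ pairwise $d$-apart $A$–$B$ paths.*

**Proof of Theorem 2.1.** Fix $d$ and $k$. Let $c=g_{3.2}(H,s)$, take $n,r,D_1,\dots,D_k$ from Theorem 3.3, and let
$$K=\max_{i\in[k]} f_{3.2}(H,s,D_i,n).$$
Let $G$ be in the class and let $A,B\subseteq V(G)$. We may assume that no union of at most $kc+f_{3.1}(H,K)$ balls of radius $\max\{r,g_{3.1}(H,K)\}$ meets every $A$–$B$ path.

We choose the skeins in order. Given $Z_1,\dots,Z_{i-1}$, let
$$G_i=G\setminus N^r[Z_1\cup\dots\cup Z_{i-1}].$$
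Every ball of $G_i$ lies in a ball of $G$ of the same radius. So Theorem 3.1, applied to $G_i$, gives $K$ pairwise anticomplete $A$–$B$ paths in $G_i$, which we may take to be induced. Theorem 3.2, applied to these paths in $G$, gives a $(c,D_i,n)$-skein with $Z_i\cup V(\mathcal P_i)\subseteq V(G_i)$.

The resulting $k$ skeins satisfy the hypothesis of Theorem 3.3, and Theorem 2.1 follows. ∎

Sections 4, 5 and 6 contain the proofs of Theorems 3.1, 3.2 and 3.3, respectively.

## 4. Finding anticomplete paths

We use Walczak's theorem that excluding a fat minor bounds the Assouad–Nagata dimension, which builds on work of Hickingbotham, Illingworth, Micek and Walczak [13]. Let $G^\delta$ be the graph on $V(G)$ joining distinct vertices at distance at most $\delta$. A $3$-fat $H$ minor yields an $H$ induced minor, so [19, Theorem 1] gives:

**Theorem 4.1** (Walczak [19]). *For every graph $H$ there are $c,\rho\in\mathbb N$ as follows. If $G$ has no $H$ induced minor and $\delta\in\mathbb N$, then $V(G)$ is the union of sets $X_1,\dots,X_c$ such that each component of each $G^\delta[X_a]$ lies in a ball of $G$ of radius $\rho\delta$.*

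The next lemma handles a bounded number of paths. As in [10, 12], disjoint paths will be anticomplete once the edges between vertices of degree at least three are dealt with.

**Lemma 4.2.** *For every $M\in\mathbb N$ there is $R\in\mathbb N$ as follows. Let $P_1,\dots,P_M$ be $A$–$B$ paths in a graph $G$, not necessarily distinct, and let $k\in\mathbb N$. Then either there are $k$ pairwise anticomplete $A$–$B$ paths, or some union of fewer than $k$ balls of radius $R$ meets every $P_i$.*

**Proof.** Attach a new leaf to each vertex of $A$ and another to each vertex of $B$, and extend the paths to these leaves. Either outcome for the new graph implies the same outcome for $G$. So we may assume that $A\cap B=\varnothing$ and that all vertices of $A\cup B$ have degree one.

Put $g_1=0$, $g_{j+1}=2j(g_j+4)$, $L=g_M+1$ and $R=(M+1)(L+2)$. A *junction* of $U\subseteq V(G)$ is a vertex of $U$ with at least three neighbors in $U$. Call $U$ *$g$-thin* if every connected subset of $U$ with at most $L$ vertices contains at most $g$ junctions of $U$.

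(1) *For each $j\in[M]$, there are $A$–$B$ paths $Q_1,\dots,Q_j$ with $g_j$-thin union such that $Q_i\subseteq N^{j(L+2)}[P_i]$ for all $i\in[j]$.*

For $j=1$, take an induced $A$–$B$ path in $G[P_1]$. Now suppose $Q_1,\dots,Q_j$ are given, with union $U$, and let $P=P_{j+1}$. Put
$$W=P\cup\big(U\cap N^{L+1}[P]\big),$$
and let $Q$ be a shortest $A$–$B$ path in $G[W]$. For $i\in[j]$, let $Q_i'$ be an $A$–$B$ path contained in $Q_i\cup(Q\cap N^{L+2}[Q_i])$ with as few vertices outside $Q$ as possible.

The paths $Q_1',\dots,Q_j',Q$ satisfy the distance condition. Let $U'$ be their union. Note that $U'\setminus Q\subseteq U$ and $U'\subseteq U\cup P$.

We first show that a subpath $\Sigma$ of $Q$ with at most $L+2$ vertices has at most $2j$ neighbors in $U'\setminus Q$. Otherwise three such neighbors $u,v,w$ lie, in this order, on some $Q_i'$. Since $u\in Q_i$, we have $\Sigma\subseteq N^{L+2}[Q_i]$. Going from $u$ to $w$ through $\Sigma$ avoids $v$, contrary to the choice of $Q_i'$.

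Let $C\subseteq U'$ be connected with $|C|\le L$, and put $C^+=N[C]\cap U'$. If $C^+\subseteq U$, then the junctions of $U'$ in $C$ are junctions of $U$, so there are at most $g_j$ of them.

Otherwise $C^+$ meets $P$. The graph $G[C^+]$ has diameter at most $L+1$, so $C^+\subseteq W$. As $Q$ is shortest in $G[W]$, the set $Q\cap C^+$ lies in a subpath $\Sigma$ with at most $L+2$ vertices, and every vertex of $C^+$ has at most three neighbors in $Q$. Let $S$ be the set of neighbors of $\Sigma$ in $U'\setminus Q$, so that $|S|\le 2j$. We count the junctions of $U'$ in $C$.

- Each junction in $C\cap Q$ has a neighbor in $S\cap C^+$, because $Q$ is induced. There are at most $6j$ of these.
- There are at most $2j$ junctions in $S$.
- Every other junction in $C$ has no neighbor in $Q$, so it is a junction of $U$. If $C$ meets $Q$, then each component of $C\setminus Q$ meets $S$. In any case $C\setminus Q$ has at most $2j$ components, and so there are at most $2jg_j$ such junctions.

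The total is at most $g_{j+1}$. This proves (1).

Apply (1) with $j=M$, and let $U$ be the union of the paths. Partition $U$ into the components of its set of junctions and the remaining single vertices. By thinness, each part has at most $L$ vertices. Contract the parts and apply Menger's theorem.

Suppose that fewer than $k$ parts together meet every $Q_i$. Choosing a center in each of these parts gives the second outcome.

Otherwise there are $k$ $A$–$B$ paths in $G[U]$, no two meeting the same part. Suppose an edge $uv$ joins two of them. The ends of the paths have degree one, so $u$ and $v$ are internal vertices. They are therefore adjacent junctions and lie in the same part, a contradiction. So the paths are pairwise anticomplete. ∎

To apply the lemma, we thicken a cover by several different amounts, a standard device in dimension theory.

**Proof of Theorem 3.1.** Take $c,\rho$ from Theorem 4.1. Put $T=2ck$, and take $R$ from Lemma 4.2 with $M=T^2$. Let $p_j=j(2R+1)$, and set
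$$f_{3.1}=T,\qquad g_{3.1}=\rho(2p_T+1)+p_T.$$
Suppose that (b) fails.

Take $X_1,\dots,X_c$ from Theorem 4.1 with $\delta=2p_T+1$. For $j\in[T]$, a *$j$-region of color $a$* is a component of $G[N^{p_j}[X_a]]$. Such a region lies within distance $p_T$ of a single component of $G^\delta[X_a]$, and hence in a ball of radius $g_{3.1}$.

Form a graph on the $j$-regions of all colors, joining two if they are not anticomplete. The $j$-regions cover $V(G)$. Since (b) fails, fewer than $T$ of them cannot separate the regions meeting $A$ from those meeting $B$. By Menger's theorem, there is a family $\mathcal Q_j$ of $T$ $A$–$B$ paths in $G$, each contained in the union of its own set of $j$-regions, where these $T$ sets of regions are pairwise disjoint.

(2) *Every ball $Y$ of radius $R$ meets at most $2cT$ of the $T^2$ paths in $\mathcal Q_1,\dots,\mathcal Q_T$.*

Call $j$ *critical for $a$* if $Y$ meets $N^{p_j}[X_a]$ but is not contained in it. If $Y$ meets this set, then $Y\subseteq N^{p_{j+1}}[X_a]$. So each color has at most one critical index, and the critical indices contribute at most $cT$ paths.

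For any other $j$, the connected set $Y$ meets at most one $j$-region of each color. Hence it meets at most $c$ paths of $\mathcal Q_j$. This proves (2).

By (2), a union of fewer than $k$ balls of radius $R$ meets fewer than $2ckT=T^2$ of the paths. Lemma 4.2 now gives (a). ∎

## 5. Finding a skein

Theorem 3.2 is an analogue for paths of the flatness properties of vertex sets studied in [4, 8]. We begin by bounding the number of places where many anticomplete paths can come together. The use of a digraph of bounded out-degree to obtain anticomplete sets follows [5, Section 5].

Fix $H$ and $s$, and put
$$h=\max\{|V(H)|,3\},\qquad c=s+\tbinom h2.$$
In this section, $G$ has no $H$ induced minor and no $(s,s)$-constellation.

**Lemma 5.1.** *For every $R\in\mathbb N$ there is a constant $f_{5.1}=f_{5.1}(H,s,R)$ such that there are no $c$ pairwise anticomplete balls of radius $R$ and $f_{5.1}$ pairwise anticomplete induced paths with every ball meeting every path.*

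**Proof.** Let $Y=N^R[z]$ be a ball meeting every member of a family $\mathcal P$ of pairwise anticomplete paths. Say that $Y$ *pins* $\mathcal P$ if some vertex of $Y\setminus V(\mathcal P)$ has a neighbor in every member. Say that $Y$ *links* $\mathcal P$ if every pair in $\mathcal P$ has a connector contained in $Y$. Both properties pass to subfamilies.

(3) *If $n\ge2$ and $|\mathcal P|\ge n\big(2(R+1)n+1\big)$, then $Y$ pins or links a subfamily of size $n$.*

If a vertex of $Y$ lies in $N[P]$ for $n$ members $P$, then it lies on none of them, and $Y$ pins these members. So assume there is no such vertex.

For $P\in\mathcal P$, let $L_P\subseteq Y$ be a shortest path from $z$ to $N[P]$. Draw an arc from $P$ to $P'\ne P$ if $L_P$ meets $N[P']$. All out-degrees are at most $(R+1)n$. So the underlying graph is $2(R+1)n$-degenerate, and it has a stable set $\mathcal P'$ of size $n$.

For distinct $P,P'\in\mathcal P'$, the path $L_{P'}$ is anticomplete to $P$. In particular $z\notin N[P]$, so $L_P$ is disjoint from $P$ and has a neighbor in it. Thus $L_P\cup L_{P'}$ is a connector for $P,P'$ in $\mathcal P'$. This proves (3).

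Choose $f_{5.1}$ so large that (3) can be applied to $c$ balls in succession, leaving $\max\{h,s\}$ paths. If $s$ of the balls pin these paths, then $G$ has an $(s,s)$-constellation. Otherwise at least $\binom h2$ of the balls link them, and $(\ast)$ gives an $H$ induced minor. Both are impossible. ∎

**Proof of Theorem 3.2.** Put $R=2D+1$ and $n_c=f_{5.1}(H,s,R)$. For $j=c-1,\dots,0$, use Ramsey's theorem to choose $n_j$ so that every graph on $n_j$ vertices has a stable set of size $n$ or a clique of size $h^3n_{j+1}$. Set $f_{3.2}=n_0$ and $g_{3.2}=c$.

Choose $j\in\{0,\dots,c\}$ maximum such that there are:

- a set $Z\subseteq V(\mathcal P)$ of $j$ vertices, pairwise at distance more than $7D$; and
- a subfamily $\mathcal Q\subseteq\mathcal P$ of size $n_j$ whose members all meet $N^R[z]$ for every $z\in Z$.

Since $7D\ge 2R+1$, Lemma 5.1 gives $j<c$. By maximality:

(4) *For every $z\in V(\mathcal P)\setminus N^{7D}[Z]$, the ball $N^R[z]$ meets fewer than $n_{j+1}$ members of $\mathcal Q$.*

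If $n$ members of $\mathcal Q$ are pairwise $D$-apart after deleting $N^{7D}[Z]$ from them, we have the skein. Otherwise there are $q=h^3n_{j+1}$ members such that each pair $e$ of them is joined by a path $L_e$ of length at most $D$ with an end $z_e\notin N^{7D}[Z]$.

Say that $e$ *blocks* a third member if that member meets $N^R[z_e]$. Choose $h$ of the $q$ members uniformly at random. By (4), the expected number of cases in which a chosen pair blocks a chosen member is at most
$$\binom q2\, n_{j+1}\,(h/q)^3\le \tfrac12.$$
So we can choose $h$ members with no such case.

For a chosen pair $e$, the path $L_e$ is anticomplete to the other chosen members. Suppose that $L_e$ and $L_{e'}$ are not anticomplete, for distinct chosen pairs $e,e'$. Then both members of $e'$ meet $N^{2D+1}[z_e]$, and $e$ blocks one of them, a contradiction.

Take a minimal subpath of each $L_e$ joining the two members of $e$. Its interior is nonempty, because these members are anticomplete. These interiors are pairwise anticomplete connectors, contrary to $(\ast)$. ∎

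## 6. From skeins to distant paths

We need a metric form of Pym's linkage theorem [18]. As in the proof of that theorem by Diestel and Thomassen [7], paths compete for the places where they are spliced.

**Lemma 6.1.** *Let $\delta\in\mathbb N$, and let $\mathcal Q$ and $\mathcal P$ be $3\delta$-scattered families of paths. Then there are an injective partial map $\mu:\mathcal Q\to\mathcal P$ and paths $(Q^*:Q\in\mathcal Q)$ with the following properties.*

*(a) If $\mu(Q)$ is undefined, then $Q^*=Q$.*

*(b) Otherwise $Q^*$ runs from the first vertex of $Q$ to the last vertex of $\mu(Q)$. It lies in the union of $Q$, $\mu(Q)$ and a path of length at most $\delta$ between them.*

*(c) The paths $Q^*$, together with the members of $\mathcal P$ outside the image of $\mu$, form a $\delta$-scattered family.*

**Proof.** A *contact* is a pair of vertices $u\in Q\in\mathcal Q$ and $v\in P\in\mathcal P$ at distance at most $\delta$. Regard contacts as edges of a bipartite multigraph on $\mathcal Q$ and $\mathcal P$. Each $Q$ prefers contacts earlier on $Q$, and each $P$ prefers contacts later on $P$; ties are broken arbitrarily.

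By the Gale–Shapley theorem [9], whose proof allows parallel edges, there is a stable matching $\mu$. That is, for each contact outside $\mu$, one of its two paths is matched by a contact that it prefers.

For a matched contact $(u,v)$, *retain* $Q$ up to $u$ and $P$ from $v$ onward, and choose a *link* of length at most $\delta$ from $u$ to $v$. Choose $Q^*$ in the union of these three pieces. Unmatched paths are retained in full.

Suppose that retained vertices $u\in Q$ and $v\in P$ form a contact, where $P\neq\mu(Q)$. If $Q$ prefers its matched contact, then that contact is also at $u$. So $u$ is within distance $\delta$ of two members of $\mathcal P$, which is impossible. The same argument applies if $P$ prefers its matched contact. Hence retained pieces that are not matched together are $\delta$-apart.

The link between $Q$ and $\mu(Q)$ lies within distance $\delta$ of each of them. So it is $2\delta$-apart from all other members of both families, and $\delta$-apart from all other links. This gives (c). ∎

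We call this *splicing $\mathcal Q$ into $\mathcal P$ with parameter $\delta$*. Members of $\mathcal P$ outside the image of $\mu$ are *unused*.

**Lemma 6.2.** *Let $d,\nu\in\mathbb N$, $M=(8\nu)^{\nu^2}$ and $D=9^{\nu^2}d$. Let $\mathcal B$ be the disjoint union of families $\mathcal B_1,\dots,\mathcal B_p$, where $p\le\nu$ and each $\mathcal B_i$ is a $D$-scattered family of $M$ paths. Let $W$ be the set of vertices within distance $D/2$ of two distinct members of $\mathcal B$. Then there are a permutation $\pi$ of $[p]$, pairwise $d$-apart paths $R_1,\dots,R_p$, and pairwise disjoint subfamilies $\mathcal S_1,\dots,\mathcal S_p$ of $\mathcal B$ such that, for each $i$:*

*(a) $R_i\subseteq W\cup V(\mathcal S_i)$; and*

*(b) $R_i$ starts at the first vertex of a member of $\mathcal S_i\cap\mathcal B_{\pi(i)}$, and ends at the last vertex of a member of $\mathcal S_i\cap\mathcal B_i$.*

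**Proof.** Every path we construct has a *support*, which is a subfamily of $\mathcal B$, and a *type*. A member $P$ of $\mathcal B_i$ has support $\{P\}$ and type $(i,i)$. A spliced path receives the union of the two supports. Its type has the first coordinate of its initial piece and the second coordinate of its final piece.

An *$(m,\delta)$-state* consists of a permutation $\pi$, families $\mathcal R_1,\dots,\mathcal R_p$, an index $j$ and a set $I\subseteq[j-1]$, such that:

- each $\mathcal R_i$ is a $\delta$-scattered family of $m$ paths of type $(\pi(i),i)$;
- all these paths have pairwise disjoint supports;
- $\mathcal R_1\cup\dots\cup\mathcal R_{j-1}$ is $\delta$-scattered; and
- $V(\mathcal R_j)$ is $\delta$-apart from $V(\mathcal R_i)$ for every $i\in I$.

The families $\mathcal B_i$ give an $(M,D)$-state with $j=1$. Whenever $I=[j-1]$ and $j<p$, we replace $(j,I)$ by $(j+1,\varnothing)$.

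(5) *From an $(8\nu m,9\delta)$-state with $I\ne[j-1]$, we can obtain an $(m,\delta)$-state with the same $j$ and a larger $I$. This uses one splicing with parameter $3\delta$ and at most one with parameter $\delta$.*

Let $J=[j-1]\setminus I$. Choose disjoint $\mathcal Q_1,\mathcal Q_2\subseteq\mathcal R_j$ of sizes $4\nu m$ and $2m$. Splice $\mathcal Q_1$ into $\bigcup_{i\in J}\mathcal R_i$ with parameter $3\delta$. For $i\in J$, let $\mathcal R_i'$ consist of the unused members of $\mathcal R_i$, so that $|\mathcal R_i'|\ge4\nu m$.

Suppose at least $4m$ members of $\mathcal Q_1$ are unmatched. Take them as the new $\mathcal R_j$, replace $\mathcal R_i$ by $\mathcal R_i'$ for $i\in J$, and reduce all families to size $m$. This gives a state with $I=[j-1]$.

Otherwise, for some $a\in J$, at least $4m$ members of $\mathcal Q_1$ are matched into $\mathcal R_a$. Let $\mathcal N$ be the family of the resulting paths, which have type $(\pi(j),a)$. The family $\mathcal N\cup\bigcup_{i\in J}\mathcal R_i'$ is $3\delta$-scattered. Its members are $6\delta$-apart from $V(\mathcal R_i)$ for $i\in I$, by Lemma 6.1(b).

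Now, with the directions of all paths reversed, splice $\mathcal Q_2$ into $\mathcal N\cup\mathcal R_a'$ with parameter $\delta$. In the original directions, we obtain $2m$ paths, each of type $(\pi(j),j)$ or $(\pi(a),j)$. They are $5\delta$-apart from $V(\mathcal R_i)$ for $i\in I$. Together with the unused members of $\mathcal N\cup\mathcal R_a'$, they form a $\delta$-scattered family. Each of $\mathcal N$ and $\mathcal R_a'$ has at least $m$ unused members.

Let the new $\mathcal R_j$ consist of $m$ of these $2m$ paths, all of one type.

- If this type is $(\pi(j),j)$, let the new $\mathcal R_a$ consist of $m$ unused members of $\mathcal R_a'$.
- If it is $(\pi(a),j)$, let the new $\mathcal R_a$ consist of $m$ unused members of $\mathcal N$, and exchange $\pi(a)$ and $\pi(j)$.

For $i\in J\setminus\{a\}$, keep $m$ members of $\mathcal R_i'$. For all remaining $i$, keep $m$ members of $\mathcal R_i$. Each old path contributes to at most one new path, so the supports stay disjoint. We obtain a state with $I\cup\{a\}$ in place of $I$. This proves (5).

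After at most $\binom p2$ applications of (5), the families are nonempty and their union is $d$-scattered. Choose $R_i\in\mathcal R_i$, and let $\mathcal S_i$ be its support. Then (b) holds.

For (a), let $\varepsilon$ be the sum of the splicing parameters used so far. By induction, every vertex of a current path either lies on a member of its support or is within distance $\varepsilon$ of two distinct members of its support. This is because each link joins paths with disjoint supports. Since $\varepsilon<D/3+D/9+\dots=D/2$, statement (a) follows. ∎

**Proof of Theorem 3.3.** Let $M$ and $D$ be as in Lemma 6.2 with $\nu=kc$. Put
$$\lambda=9\cdot4^c,\qquad D_i=(4\lambda)^{k-i}D,\qquad r=3\lambda D_1,\qquad n=kc+c^{c+1}M.$$

Extend every path of every skein, at both ends, by new private pendant paths of length $\lambda D_1+1$. Call the new ends *tips*. This does not change distances between old vertices. So it suffices to find $k$ pairwise $d$-apart connected sets in the enlarged graph, each containing a first tip and a last tip. We keep the names $\mathcal P_i$ for the extended families.

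A vertex of an extended path of $\mathcal P_i$ outside $N^{8D_i}[Z_i]$ is either at distance more than $D_i$ from the old graph, or has its nearest old vertex outside $N^{7D_i}[Z_i]$. Hence the sets $P\setminus N^{8D_i}[Z_i]$, for $P\in\mathcal P_i$, are pairwise $D_i$-apart.

Start with $\rho_i=9D_i$. While two vertices of $Z_i$ are at distance at most $3\rho_i$, delete one of them and multiply $\rho_i$ by four. The set $N^{\rho_i-1}[Z_i]$ only grows, and at the end $\rho_i\le\lambda D_i$. Let $\mathcal Y_i$ be the family of balls of radius $\rho_i$ centered at the remaining vertices of $Z_i$. By the choice of $r$:

- the balls in $\mathcal Y_1\cup\dots\cup\mathcal Y_k$ are pairwise $D$-apart; and
- for $i<j$, the balls in $\mathcal Y_i$ are $D$-apart from $V(\mathcal P_j)$.

Let $i<j$ and $Y\in\mathcal Y_j$. The set $N^D[Y]$ avoids the balls of $\mathcal Y_i$, and any two of its vertices are at distance at most $2(\lambda D_j+D)\le D_i$. So it meets at most one member of $\mathcal P_i$. After discarding at most $kc$ members of each family, we have:

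(6) *For all distinct $i,j$, every ball in $\mathcal Y_i$ is $D$-apart from $V(\mathcal P_j)$.*

We now cut each $P\in\mathcal P_i$ into *segments*. Follow $P$ from its first tip until it first meets a ball of $\mathcal Y_i$. Resume at the last vertex of $P$ in that ball, and continue until it meets another ball. Repeat until the last tip is reached. The balls encountered are distinct, and their sequence is the *itinerary* of $P$. Since tips lie in no ball, every segment avoids $N^{\rho_i-1}[Z_i]$.

There are at most $c^c$ itineraries, so $cM$ members of $\mathcal P_i$ share one. Each of these paths has the same number $q_i\le c$ of segments. Choose $q_i$ disjoint groups of $M$ of them, and take the $\ell$th segments of the paths in the $\ell$th group. These chosen segments are pairwise $D_i$-apart.

Doing this for all $i$ gives $D$-scattered families $\mathcal B_1,\dots,\mathcal B_p$ with $p\le kc$. Apply Lemma 6.2 to obtain $W$, $\pi$, the paths $R_b$ and the subfamilies $\mathcal S_b$. For each end of $R_b$ that is not a tip, choose a shortest path from that end to the center of its ball, and call it a *spoke of $R_b$*.

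(7) *Every spoke of $R_b$ is $d$-apart from $R_{b'}$ whenever $b'\ne b$.*

Let the spoke lie in $Y\in\mathcal Y_i$ and start at $u$. By Lemma 6.2(b), $u$ is an end of a segment in $\mathcal S_b$ that comes from $\mathcal P_i$, and its distance from the center of $Y$ is exactly $\rho_i$. Let $x$ be the vertex of the spoke at distance $e$ from $u$, and let $y\in R_{b'}$.

Suppose $y\in W$. The two segments within distance $D/2$ of $y$ come from different skeins, so one of them does not come from $\mathcal P_i$. By (6), $\operatorname{dist}(x,y)>D/2$. The same holds if $y$ lies on a segment from a skein other than the $i$th.

Otherwise, by Lemma 6.2(a), $y$ lies on a segment in $\mathcal S_{b'}$ that comes from $\mathcal P_i$. This segment differs from the one containing $u$, so $\operatorname{dist}(x,y)>D-e$. Also $y\notin N^{\rho_i-1}[Z_i]$, so $\operatorname{dist}(x,y)\ge e$. Adding these gives $\operatorname{dist}(x,y)>D/2\ge d$. This proves (7).

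Since $\pi$ is a permutation, exactly $k$ of the paths $R_b$ start at first tips, and exactly $k$ end at last tips. In each ball of a chosen itinerary, exactly one $R_b$ ends and exactly one starts. Join these two through their spokes.

Following the paths from the $k$ first tips, we obtain $k$ connected sets, each reaching a last tip. No two of them share a path $R_b$ or have spokes in the same ball. The paths $R_b$ are pairwise $d$-apart, and so are the balls. Together with (7), this shows that the $k$ sets are pairwise $d$-apart, as required. ∎
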